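\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\x}{\underline{x}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On the invariance of Welschinger invariants of real threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

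\begin{abstract}
Brugall\'e proved that Welschinger invariants of a real rational surface do not change when the interpolated points, or the blown-up points, are moved from one component of the real part to another. He asked what happens in higher dimension. We prove the same statement, for configurations containing a real point, on all real projective threefolds with even canonical class. The spin structures on the components have to satisfy a necessary compatibility condition, which can always be met when the threefold is rationally connected.

The proof combines Mori theory with two symplectic results: a surgery formula for $\CP^1$-bundles, and a vanishing theorem for real symplectic six-manifolds with a disconnected real part.

We also show that the statement is false without the parity assumption, and that the action of the real structure on integral cohomology does not determine Welschinger invariants of a threefold.
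\end{abstract}
\maketitle

\section{Main results}\label{sec:main}

Let $X$ be a compact connected symplectic manifold of dimension 6 with an anti-symplectic involution $\tau$. We assume throughout that the fixed locus $\R X$ is non-empty and orientable. A \emph{spin structure} on $\R X$ includes an orientation; such a structure always exists. A \emph{real} vector bundle is a complex vector bundle with an anti-linear involution lifting $\tau$. A \emph{real} almost complex structure is a tame one for which $\tau$ is anti-holomorphic. A \emph{real threefold} is a non-singular projective real algebraic variety of dimension 3. Unless otherwise stated, rationality and rational connectedness are understood over $\C$.

Fix a spin structure on $\R X$, and let $L_1,\dots,L_k$ be the components of $\R X$. Let $d\in H_2(X;\Z)$, $\rho=(r_1,\dots,r_k)\in\Z_{\ge0}^k$ and $s\in\Z_{\ge 0}$ satisfy
\[
r:=r_1+\dots+r_k\ge 1\qquad\text{and}\qquad c_1(X)\cdot d=2(r+2s).
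\]
Let $\x$ consist of $r_i$ points on each $L_i$ and of $s$ pairs of conjugated non-real points. For a real almost complex structure $J$, let $\cC(d,\x,J)$ be the set of real $J$-holomorphic stable maps of genus 0 and class $d$, with $r$ real marked points and $s$ conjugated pairs of marked points, which send the marked points to $\x$. For generic $J$ this is a finite set of regular embedded spheres. It is empty if $\rho$ has two positive entries.

Each of these spheres $C$ is cut by $\R C$ into two marked discs. The spin structure orients the space of marked holomorphic discs \cite[Section 8.1]{FOOO}. The sign $\operatorname{sp}(C)$ is the sign of the evaluation map at either half of $C$, multiplied by a combinatorial factor. This factor depends only on the order of the real marked points along the boundary, and on which non-real marked points lie in the chosen half. The \emph{Welschinger invariant}
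\[
W_{X,\rho}(d;s)=\sum_{C\in\cC(d,\x,J)}\operatorname{sp}(C)
\]
is independent of $\x$ and $J$, and is preserved by deformations of $X$. Up to sign, these numbers were introduced in \cite{Wel2,Wel3} under positivity assumptions. The description above is Solomon's \cite{Sol}, and we refer to \cite[Sections 1.2 and 2.1]{CZ} for the general case.\footnote{When $X$ contains spheres with $c_1=0$, the results that we quote from \cite{CZ} appeal to virtual techniques. We make no other use of these techniques.}

\begin{rem}\label{rem:sign}
We use three standard properties.
\begin{enumerate}
\item[(W1)] One may compute $W_{X,\rho}(d;s)$ with any $J$ for which all elements of $\cC(d,\x,J)$ are regular simple maps defined on $\CP^1$.
\item[(W2)] Twisting the spin structure by $\mu\in H^1(\R X;\Z/2)$ multiplies $\operatorname{sp}(C)$ by $(-1)^{\mu(\R C)}$. Reversing the orientation of the component containing $\R C$ multiplies it by $(-1)^{r+1}$.
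\item[(W3)] Let $(r,s)=(1,0)$. Suppose that $C$ is immersed, and that its normal bundle has a real line subbundle $N'$ of degree 0 preserved by the linearised Cauchy--Riemann operator. Then $C$ is regular. The line fields $T\R C$ and $\R N'$ define a loop of frames of $\R X$. The sign of $C$ takes one value if this loop lifts to the spin structure, and the opposite value if it does not.
\end{enumerate}
For (W3), recall that a Cauchy--Riemann operator on a line bundle of degree 0 over $\CP^1$ is invertible on sections vanishing at a given point. So the normal operator can be deformed through invertible operators to the standard one on $\cO\oplus\cO$, and (W2) applies.
\end{rem}

A real blow-up at a real point replaces an oriented ball of $\R X$ with a punctured $\RP^3$. We fix once and for all one of the two spin structures of the latter. A spin structure on $\R X$ then \emph{induces} one on any blow-up of $X$ at a real configuration of points.

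As in \cite{Bru}, we call two real threefolds with spin structures \emph{homologically equivalent} if, up to deformation, they are blow-ups of the same real threefold $X_0$ at $p$ real points and $q$ conjugated pairs, with spin structures induced by the same one on $\R X_0$. The $p$ real points may lie on different components of $\R X_0$ in the two blow-ups. Both second homology groups are identified with $H_2(X_0;\Z)\oplus\Z^{p+2q}$.

The spin structures of the $L_i$ can be chosen independently, so some compatibility is needed before comparing components. We call a spin structure \emph{coherent} if the one-point invariants, that is, the numbers $W_{X,\rho}(d;0)$ with $c_1(X)\cdot d=2$, are independent of $\rho$. We say that the canonical class is \emph{even} if it is divisible by 2 in $H^2(X;\Z)$. For a rationally connected threefold, this forces $\R X$ to be orientable.

\begin{thm}\label{thm:main}
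Let $X$ be a real threefold with even canonical class.
\begin{enumerate}
\item For any coherent spin structure, $W_{X,\rho}(d;s)$ is independent of $\rho$, and is unchanged when $X$ is replaced with a homologically equivalent threefold.
\item If $X$ is rationally connected, then coherent spin structures exist. Moreover all spin structures are coherent, unless $X$ is obtained by successive blow-ups of points from $\PP(E)$, with $E$ a real vector bundle of rank $2$ over a real rational surface.
\end{enumerate}
\end{thm}

For real rational surfaces, the corresponding statement is Brugall\'e's theorem \cite[Theorem 1.3]{Bru}, and its extension to higher dimension is proposed in \cite[Remark 1.4]{Bru}. The arithmetic developments \cite{BW,BRW} of that theorem concern surfaces. The computations for threefolds in \cite{BG,Ding,Ngu} concern varieties with a connected real part, where the question does not arise.

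\begin{cor}\label{cor:vanish}
Let $X$ be a real threefold with even canonical class and a disconnected real part, equipped with any spin structure. Then $W_{X,\rho}(d;s)=0$ whenever $r\ge2$. If $X$ is rationally connected, then it has a non-zero Welschinger invariant if and only if it is a blow-up of some $\PP(E)$ as in Theorem \ref{thm:main}(2).
\end{cor}

Theorem \ref{thm:main} is deduced from the next two statements, which make no assumption on the canonical class. In the first one, the sign of a real fibre is the one given by (W3).

\begin{thm}\label{thm:ruled}
Let $E$ be a smooth real vector bundle of rank $2$ over a real rational surface $S$. Suppose that $\R\PP(E)$ carries a spin structure for which all real fibres have the same sign. Let $X$ be a blow-up of $\PP(E)$ at $p$ real points and $q$ conjugated pairs, with the induced spin structure. Then $W_{X,\rho}(d;s)$ depends neither on $\rho$ nor on the position of the blown-up points.
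\end{thm}

\begin{exa}
Suppose that $\R S$ is a union of spheres, that $X=S\times\CP^1$, and that $d\in H_2(S;\Z)$ satisfies $c_1(S)\cdot d=2$. Use a product almost complex structure which is generic on $S$. The curves of class $(d,0)$ through a real point are the curves counted by the invariant $W_{S,\rho}(d;0)$ of \cite{Wel1}. By (W3) and Whitney's formula, their signs are given by the parity of the number of self-crossings of the real part. This parity differs from that of the number of solitary nodes by the arithmetic genus of $d$. Hence $W_{X,\rho}((d,0);0)=\pm W_{S,\rho}(d;0)$, with a sign depending only on $d$.
\end{exa}

\begin{thm}\label{thm:norm}
Let $X$ be a real symplectic manifold of dimension $6$ with a disconnected real part. Suppose that $b_1(X)=0$, that $H_2(X;\Z)$ is torsion free, and that every $\tau^*$-invariant class in $H^2(X;\Z)$ has the form $a+\tau^*a$. Then, for any spin structure, $W_{X,\rho}(d;s)=0$ if $r\ge2$. The same holds for $r=1$ if some real line bundle has odd degree on $d$.
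\end{thm}

Solomon--Tukachinsky \cite{ST} and Chen \cite{Chen} showed that a non-zero homology class of the Lagrangian forces the vanishing of open invariants with several boundary points. We use this mechanism, in the form provided by \cite{CZ}. What is added in Theorem \ref{thm:norm} is the link with the disconnectedness of $\R X$.

One might hope to drop the parity assumption in Theorem \ref{thm:main}. One might also hope, as suggested for surfaces in \cite[Remark 1.4]{Bru}, that the invariants only depend on the action of $\tau$ on cohomology. Both statements are false.

\begin{prop}\label{prop:counter}\
\begin{enumerate}
\item There exist a rationally connected real threefold $X$ with $\R X=S^3\sqcup S^3$ and a class $d$ such that, for all spin structures,
\[
W_{X,(1,0)}(d;0)\ne0\qquad\text{and}\qquad W_{X,(0,1)}(d;0)=0.
\]
\item There exists a non-singular intersection of two quadrics in $\CP^5$ with two real structures $\tau$ and $\tau'$ which act in the same way on integral cohomology, and have the following property. Some Welschinger invariant of $\tau$ is non-zero for some spin structure, while all those of $\tau'$ vanish for all spin structures.
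\end{enumerate}
\end{prop}

We do not know whether the first assertion of Corollary \ref{cor:vanish} needs the parity assumption. Configurations without real points, for which the signed count is not invariant in general, are not considered here.

\medskip
Section \ref{sec:surgery} contains the surgery formula behind Theorem \ref{thm:ruled}. The three theorems and the corollary are proved in Section \ref{sec:proof}, and Proposition \ref{prop:counter} in Section \ref{sec:counter}.

\section{Surgery along a family of real Lagrangian spheres}\label{sec:surgery}

Let $E$ be a smooth real vector bundle of rank 2 over a real K\"ahler manifold. A real Hermitian connection on $E$ defines an almost complex structure on $\PP(E)$ for which the projection is holomorphic. Over a compact set, it is tamed by the curvature form of $\cO(1)$ plus a large multiple of the K\"ahler form of the base. The resulting deformation class does not depend on the choices, and is the usual one if $E$ is algebraic. We take the connection flat near the centre of any blow-up, so that blow-ups are performed holomorphically.

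Let $\pi:\cS\to\Delta$ be a proper real holomorphic map from a K\"ahler threefold to a small disc. Suppose that it has a single critical point $o$, near which
\[
\pi=z_1^2-z_2^2-z_3^2
\]
in real coordinates. The fibres $S_+$ and $S_-$ over a positive and a negative number differ by a surgery along a real Lagrangian sphere, in the sense of \cite{Bru}. Near $o$, the surface $\R S_+$ has two sheets and $\R S_-$ has one. The vanishing sphere of $S_+$ is given by $z_1\in\R$ and $z_2,z_3\in i\R$, and $\tau$ acts on it as a rotation.

Let $\cE$ be a smooth real vector bundle of rank 2 over $\cS$, with a connection flat near $o$, and put $Z=\PP(\cE_o)$. Let $\cX$ be the blow-up of $\PP(\cE)$ along a real collection of disjoint holomorphic sections over $\Delta$ whose images in $\cS$ avoid $o$. We still denote by $\pi$ the map $\cX\to\Delta$, and by $X_t$ its fibres. The central fibre $X_0$ has a line of nodes $Z$.

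Up to homotopy, $\cX$ is obtained from $X_\pm$ by attaching $B^3\times\CP^1$ along $S^2\times\CP^1$. Therefore
\[
H_2(\cX;\Z)=H_2(X_\pm;\Z)/\Z\nu_\pm,
\]
where $\nu_\pm$ is the class of $S^2\times\{pt\}$. These classes have infinite order, since their projections to $S_\pm$ have square $-2$. Moreover $\tau_*\nu_+=\nu_+$.

A spin structure on $\R\cX$ restricts to $\R X_\pm$, both being cooriented by $d\pi$. Each component of $\R X_+$ determines a component of $\R X_-$, so a distribution $\rho$ on $\R X_+$ determines a distribution $\widetilde\rho$ on $\R X_-$.

\begin{thm}\label{thm:surgery}
Suppose that $\R\cX$ carries a spin structure. Let $d_\pm\in H_2(X_\pm;\Z)$ have the same image in $H_2(\cX;\Z)$, with $\tau_*d_+=-d_+$. Then
\[
W_{X_+,\rho}(d_+;s)=\sum_{j\in\Z}W_{X_-,\widetilde\rho}(d_-+j\nu_-;s).
\]
\end{thm}

This is a counterpart of \cite[Theorem 2.1]{Bru}, which builds on \cite{BP,IKS}. That result is derived from a symplectic sum formula and a binomial identity. We use instead a cobordism in the total space $\cX$.

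\begin{proof}
Let $d\in H_2(\cX;\Z)$ be the common image, and put $n=r+2s$. Let $V\cong\overline B\times\CP^1$ be a closed neighbourhood of $Z$ on which the almost complex structure is the product one, with $B$ a ball centred at $o$. After shrinking $\Delta$, choose a real collection $\x$ of $n$ disjoint sections of $\pi$ which avoid $V$, and which cut on $X_+$ a configuration with distribution $\rho$.

\smallskip\noindent\emph{Step 1: choice of $J$.}
Let $\sigma:\widetilde X_0\to X_0$ be the blow-up along $Z$. The manifold $\widetilde X_0$ is smooth, and the exceptional divisor $D$ is the product of a conic with $Z$. The resolution of a surface node is crepant, so $c_1(\widetilde X_0)=\sigma^*c_1(\cX)$.

We consider real almost complex structures $J$ on $\cX$ which make $\pi$ holomorphic and agree with the given one on $V$. They lift to $\widetilde X_0$. Any small real perturbation of $J$ on one real fibre, supported outside $V$, extends to a structure of this kind. By Baire's theorem we may thus choose $J$ generic, relative to $V$, on $\widetilde X_0$ and on all the fibres $X_{\pm1/m}$.

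On $\widetilde X_0$ we use the following standard consequence of genericity, see \cite[Sections 3.2 and 3.4]{MS} and \cite{Wel1}. Consider equivariant $J$-holomorphic maps $u:\Sigma\to\widetilde X_0$, where $\Sigma$ is a finite disjoint union of spheres with an anti-holomorphic involution and a finite invariant set of marked points. Assume that $u$ is generically injective and sends no component into $\sigma^{-1}(V)$. These maps form manifolds of the expected dimension, and their evaluation maps are transverse to any countable family of submanifolds fixed in advance.

\smallskip\noindent\emph{Step 2: curves in the central fibre.}
We claim that every real stable map to $X_0$ of genus 0 and class $d$, sending the marked points to $\x(0)$, is an injective map defined on $\CP^1$.

Write its image cycle as $\sum m_iC_i$. Let $n_i$ be the number of points of the normalisation of $C_i$ which are sent to $\x(0)$. A component contained in $V$ has the form $\{pt\}\times\CP^1$, so that $c_1\cdot C_i=2$ and $n_i=0$. Any other component lifts to $\widetilde X_0$. If it is real, it moves in a family of dimension $c_1\cdot C_i$, on which its incidences with $\x(0)$ impose $2n_i$ conditions. If it is not real, both numbers are doubled. In all cases $c_1\cdot C_i\ge 2n_i$, whence
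\[
2n=\sum m_i\,c_1\cdot C_i\ge2\sum n_i\ge2n.
\]
Equality holds throughout. So no component lies in $V$, each point of $\x(0)$ has exactly one preimage, and $m_i=1$ whenever $n_i>0$. Moreover the normalisation $u:\Sigma\to\widetilde X_0$ of the lifted curve lies in a moduli space of dimension 0.

Suppose that two distinct points $a,b\in\Sigma$ have the same image $y\in X_0$. They are not marked points. The set $\widetilde X_0\times_{X_0}\widetilde X_0$ is the union of the diagonal and of $D\times_ZD$, and both have real codimension 6 in $\widetilde X_0\times\widetilde X_0$. There are three cases.
\begin{itemize}
\item The point $y$ is not real. Then $a$, $b$ and their conjugates are distinct. The pair $(a,b)$ depends on 4 parameters and satisfies 6 conditions.
\item Both $a$ and $b$ are real. The pair depends on 2 parameters and satisfies 3 conditions.
\item The point $y$ is real and, say, $a$ is not. Then $u(a)$ lies in $\R\widetilde X_0$ or in $\sigma^{-1}(\R Z)$. The point $a$ depends on 2 parameters and satisfies 3 conditions.
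\end{itemize}
All three are excluded by Step 1, so $\sigma\circ u$ is injective. Its image is connected, hence $\Sigma$ is a single sphere, and its multiplicity is 1 because $n\ge1$. Finally the stable map has no constant component, since the marked points have distinct images. This proves the claim.

\smallskip\noindent\emph{Step 3: the cobordism.}
Let $\cM(J)$ be the space of real stable maps to $\cX$ of genus 0 and class $d$ which send each marked point to the corresponding section. Let $t:\cM(J)\to\R$ be the value of $\pi$ at the first real marked point. Each curve of $\cM(J)$ lies in the fibre $X_t$.

By Step 2 and Gromov compactness, there is $\epsilon=1/m$ such that all curves with $|t|\le\epsilon$ are simple maps defined on $\CP^1$. None is contained in $V$. Those with $t=\pm\epsilon$ are therefore regular in $X_{\pm\epsilon}$, and by (W1) they compute the Welschinger invariants of all the lifts of $d$. Along such a curve $u$, the exact sequence
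\begin{equation}\label{eq:seq}
0\longrightarrow u^*TX_{\pm\epsilon}\longrightarrow u^*T\cX\xrightarrow{\ d\pi\ }\cO\longrightarrow0
\end{equation}
is compatible with the linearised operators. On real sections of $\cO$, the operator $\bar\partial$ is onto with kernel $\R$. The sections $\x$ are transverse to the fibres. It follows that $u$ is a regular point of $\cM(J)$, near which $t$ is a coordinate. Hence for some $\delta>0$, all curves with $\epsilon-\delta\le|t|\le\epsilon$ are regular in $\cX$.

Let $J'$ be a small generic real perturbation of $J$ over the disc $\{|z|<\epsilon-\delta\}$. We no longer require $\pi$ to be holomorphic there. By the maximum principle, a $J'$-holomorphic stable map having a point with $|\pi|>\epsilon-\delta$ lies in a fibre. So the curves of
\[
\cM=\cM(J')\cap t^{-1}([-\epsilon,\epsilon])
\]
stay in a fixed compact set, and those with $t=\pm\epsilon$ are the same as before. By Gromov compactness all of them are still simple maps defined on $\CP^1$. Those meeting the perturbed region are regular by genericity, and the others by the choice of $\delta$. Thus $\cM$ is a compact manifold of dimension 1 with boundary $t^{-1}(\pm\epsilon)$.

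\smallskip\noindent\emph{Step 4: signs.}
Let $\widehat\cM\to\cM$ be the double cover given by the choice of a half of the curve. Orient it using the spin structure of $\R\cX$, the sections being cooriented by the fibres of $\pi$. The marked points never collide in $\cM$, so the combinatorial factor in the definition of $\operatorname{sp}$ is locally constant on $\widehat\cM$. We multiply the orientation by this factor.

The orientation that a spin structure gives to the determinant line of a Cauchy--Riemann operator over the disc is compatible with the addition of a trivial summand $(\C,\R)$. By \eqref{eq:seq}, the sign of $dt$ at a boundary point of $\widehat\cM$ is therefore the sign $\operatorname{sp}$ of the corresponding curve, up to a constant depending only on $r$ and $s$. Computing the degree of $t:\widehat\cM\to[-\epsilon,\epsilon]$ at the two ends, we get
\[
2\sum_{j\in\Z}W_{X_+,\rho}(d_++j\nu_+;s)=2\sum_{j\in\Z}W_{X_-,\widetilde\rho}(d_-+j\nu_-;s).
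\]
For $j\neq0$ the class $d_++j\nu_+$ is not anti-invariant, so it contains no real curve.
\end{proof}

The next lemma provides the surgeries that we need.

\begin{lem}\label{lem:exist}
Let $S$, $E$ and the spin structure be as in Theorem \ref{thm:ruled}, with $\R S$ disconnected. After a deformation of $S$, there exist $\cS$ and $\cE$ as above such that:
\begin{enumerate}
\item $S_+=S$, and the two sheets near $o$ lie on distinct components of $\R S$;
\item $\cE$ restricts to $E$ on $S_+$;
\item after possibly reversing the orientation of one component, the spin structure extends to $\R\PP(\cE)$, and all real fibres over $\R S_-$ have the same sign.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is a consequence of the classification of real rational surfaces \cite{DK}, already used in \cite[Section 3]{Bru}. A minimal model of $S$ is a conic bundle whose real part consists of $k\ge 2$ spheres, a del Pezzo surface of degree 2 with real part $4S^2$, or a del Pezzo surface of degree 1 with real part $\RP^2\sqcup4S^2$. Each type forms one deformation class. Two components are joined at a node by letting two consecutive singular fibres collide in the first case, and by letting two ovals of the branch curve touch in the other two. One then blows up sections avoiding the node.

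(2) The space $\cS$ retracts equivariantly onto the union of $S_+$ and of the thimble bounded by the vanishing sphere. So it suffices to show that $E$ is trivial, as a real bundle, on a sphere on which $\tau$ is a rotation.

Choose real frames at the two fixed points. Extend them along a meridian $\gamma$, and by conjugation along $\tau(\gamma)$. The obstruction to extending this frame over a hemisphere lies in $\pi_1(U(2))=\Z$. We may change the frame along $\gamma$ by a path $g$ in $U(2)$ with endpoints in $O(2)$. If $\det g$ makes $j$ half-turns, the obstruction changes by $j$. So it can be made to vanish, and the frame extends to the other hemisphere by conjugation.

(3) Up to homotopy, $\R\PP(\cE)$ is obtained from $\R\PP(E)$ by attaching an annulus $[0,1]\times\RP^1$ along two real fibres. They lie on distinct components, so the orientation extends after at most one reversal. The product framing along the annulus restricts on both boundary circles to the stabilised framing of (W3). The two fibres have the same sign, so this framing lifts to the spin structure on both circles or on neither. Hence the spin structure extends. Any real fibre over $\R S_-$ can be moved, with its framing, to a fibre over $\R S_+$, which gives the last assertion.
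\end{proof}

\section{Proofs of the main results}\label{sec:proof}

If $E_i$ is the exceptional divisor over a real point, we put $\mu_i=w_1(\R\cO(E_i))$. A real curve $C$ of class $d$ satisfies $\mu_i(\R C)\equiv E_i\cdot d \pmod 2$. By (W2), twisting the spin structure by $\mu_i$ multiplies $W_{X,\rho}(d;s)$ by $(-1)^{E_i\cdot d}$. Every spin structure on a blow-up is an induced one twisted by a sum of classes $\mu_i$.

\begin{proof}[Proof of Theorem \ref{thm:ruled}]
Let $\beta$ record the component of $\R\PP(E)$ containing each blown-up real point, and let $X_\beta$ be the corresponding blow-up. It is well defined up to deformation. We may assume that $\tau_*d=-d$, a condition which does not involve $\beta$. Following the strategy of \cite{Bru}, we show by induction on the number $k$ of components of $\R S$ that $W_{X_\beta,\rho}(d;s)$ is independent of $(\beta,\rho)$. There is nothing to prove if $k=1$.

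Let $k\ge2$ and apply Lemma \ref{lem:exist}. Suppose first that no reversal of orientation is needed. For any $\beta$, blowing up sections of $\PP(\cE)$ gives a family $\cX$ with $X_+=X_\beta$. The spin structure extends to $\R\cX$, and restricts to the induced ones on $\R X_\pm$. Theorem \ref{thm:surgery} expresses $W_{X_\beta,\rho}(d;s)$ as a sum of invariants of $X_-$, over a set of classes independent of $(\beta,\rho)$. Since $\R S_-$ has $k-1$ components, each term is independent of $(\beta,\rho)$ by induction.

In this situation the invariant vanishes if $r\ge2$, since $\rho$ may be chosen with two positive entries. It also vanishes if some $E_i\cdot d$ is odd, since $\R E_i$ and the real interpolated points may be put on distinct components.

Now reverse the orientation of one component of $\R\PP(E)$. The induced spin structure on $\R X_\beta$ changes by the same reversal and by a sum of classes $\mu_i$. By (W2), each $W_{X_\beta,\rho}(d;s)$ is multiplied by a sign, which is $+1$ when $r=1$ and all $E_i\cdot d$ are even. In the remaining cases the invariant is zero. So no invariant changes, and this settles the case where a reversal is needed.
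\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
We may assume that all real points of $\x$ lie on one component $L$. We first show that $[L]\ne0$ in $H_3(X;\Q)$, using the classical method of detecting components by equivariant cohomology.

Let $\Z(1)$ be the sign representation of $G=\Z/2$. The involution acts as $-1$ on the normal bundle of $L$, which is oriented and of rank 3. Its Thom class thus gives an element $\theta\in H^3_G(X;\Z(1))$, whose image in $H^3(X;\Z)$ is Poincar\'e dual to $[L]$. The restriction of $\theta$ to a point of $L$ is the Euler class of three copies of the tautological line bundle over $\RP^\infty$, which is non-zero modulo 2. Its restriction to a point of $\R X\setminus L$ is zero. Hence $\theta$ is not pulled back from $H^3_G(pt;\Z(1))$.

Consider the spectral sequence
\[
E_2^{a,b}=H^a(G;H^b(X;\Z)\otimes\Z(1))\ \Longrightarrow\ H_G^{a+b}(X;\Z(1)).
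\]
By assumption $E_2^{2,1}=0$ and $E_2^{1,2}=\ker(1-\tau^*)/\operatorname{im}(1+\tau^*)=0$. So the kernel of $H^3_G(X;\Z(1))\to H^3(X;\Z)$ is pulled back from a point, and $\theta$ has a non-zero image in $H^3(X;\Z)$. This group is torsion free because $H_2(X;\Z)$ is. Thus $[L]\neq0$ in $H_3(X;\Q)$.

Choose a 3-cycle with non-zero intersection number with $L$, and remove small balls around its intersection points with $L$. This shows that a small normal 2-sphere $\Gamma_0$ of $L$ is zero in $H_2(X\setminus L;\Q)$.

We now use the following result of Chen and Zinger \cite[Sections 1.2 and 2.1, and Proposition 2.1]{CZ}. Assume that $r\ge2$, or that every class in $H_2(X,L;\Z)$ whose double is $d$ has a non-zero boundary in $H_1(L;\Z/2)$. Count the real rational curves with real part in $L$, replacing one real point of $\x$ by the condition of meeting a generic oriented closed surface $\Gamma\subset X\setminus L$. Then the signed count is a linear function of $[\Gamma]\in H_2(X\setminus L;\Q)$, and its value on $\Gamma_0$ is $\pm2W_{X,\rho}(d;s)$.

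The second assumption holds if a real line bundle $H$ has odd degree on $d$, since $w_1(\R H)$ is then non-zero on all these boundaries. In both cases of the theorem we obtain $W_{X,\rho}(d;s)=0$.
\end{proof}

Mori theory shows that these two theorems cover all rationally connected threefolds with even canonical class and a disconnected real part.

\begin{prop}\label{prop:mmp}
Let $X$ be a rationally connected real threefold with even canonical class and a disconnected real part. Then $X$ is obtained by successive blow-ups of real points and of conjugated pairs from a real threefold $Y$ of one of the following types:
\begin{enumerate}
\item[(a)] $Y=\PP(E)$, with $E$ a real algebraic vector bundle of rank $2$ over a real rational surface;
\item[(b)] $H_2(Y;\Z)$ is torsion free and $\tau^*=-1$ on $H^2(Y;\Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
No curve in $X$ has anticanonical degree 1. By Mori's classification \cite[Theorems 3.3 and 3.5]{Mori}, a birational contraction of a $K$-negative extremal ray over $\C$ is then the blow-up of a smooth point. Likewise, such a contraction onto a surface is a smooth $\CP^1$-fibration over a smooth surface.

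Let $P\cong\CP^2$ be the exceptional divisor of a birational ray. If $P$ meets $\tau(P)$, they share a curve, so the two rays agree and $P=\tau(P)$. Hence $P\cup\tau(P)$ can always be blown down over $\R$. The result is a real threefold satisfying the same hypotheses. After finitely many steps we reach a threefold $Y$ all of whose $K$-negative extremal rays over $\C$ are of fibre type. Since $Y$ is simply connected and has a real point, there is a real algebraic line bundle $H$ with $2H=-K_Y$.

Let $\varphi:Y\to B$ be an extremal contraction defined over $\R$, see \cite[Section 2.2]{KM}. Over $\C$ it contracts a $K$-negative face $F$ of the cone of curves, whose conjugation-invariant part is a ray. The extremal rays of $F$ are of fibre type, so each is generated by a curve in a general fibre of $\varphi$. In particular $\dim B\le2$.

If $\dim B=2$, then $F$ is a ray, and $\varphi$ is a smooth $\CP^1$-fibration over a rational surface. The bundle $H$ has degree 1 on the fibres, so $Y=\PP(\varphi_*H)$ is of type (a).

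If $\dim B=1$, then $B$ is the real projective line. The general fibre is a del Pezzo surface with even canonical class, that is $\CP^1\times\CP^1$. Hence $\dim F\le2$. Suppose that $\dim F=2$. The two rulings then have distinct numerical classes, which conjugation exchanges. By Tsen's theorem, the generic fibre is the Weil restriction of the projective line from $\C(t)$ to $\R(t)$. So $Y$ is rational over $\R$ and $\R Y$ is connected, a contradiction. Therefore $F$ is a ray, $H^2(Y;\Q)$ is spanned by $H$ and the class of a fibre, and $\tau^*=-1$. By Tsen's theorem $Y$ is rational over $\C$, so $H^3(Y;\Z)$ is torsion free \cite{AM}, and so is $H_2(Y;\Z)$. Thus $Y$ is of type (b).

If $B$ is a point, then $Y$ is a Fano threefold of index 2 or 4. We use their classification \cite[Chapter 3]{IP}. Those with $b_2\ge2$ and no birational ray are $(\CP^1)^3$ and the flag variety of $\CP^2$. They are homogeneous, so any real form with a real point is rational over $\R$, which is excluded. Hence $b_2(Y)=1$ and $\tau^*=-1$. If $Y$ is $\CP^3$ or $H^3=5$, then $Y$ is rational over $\C$ and $H_2(Y;\Z)$ is torsion free. Otherwise $Y$ is a complete intersection in the smooth locus of a weighted projective space. The circle bundle of $H$ is then the link of an isolated complete intersection singularity of dimension 4, which is 2-connected \cite{Hamm}. So $H_2(Y;\Z)=\Z$, and $Y$ is again of type (b).
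\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $X$ and $X'$ be blow-ups of $X_0$ as in the definition of homological equivalence, with $X$ coherent. We allow $p=q=0$. The canonical class of $X_0$ is even. If $\R X_0$ is connected, the statement reduces to deformation invariance, so we assume that it is not.

Suppose that $X_0$ is not rationally connected. Its maximal rationally connected fibration is a proper morphism from a dense open subset to a variety of positive dimension, and any rational curve meeting a very general fibre lies in that fibre \cite[Section IV.5]{Kol}. Choose the first real point of $\x$ on a very general fibre, and the other points away from it. This fibre avoids the blown-up points. If $r+2s\ge2$ there is no curve through $\x$, in $X$ or in $X'$. If $r+2s=1$, the invariants of $X$ and $X'$ vanish for $d\notin H_2(X_0;\Z)$. For $d\in H_2(X_0;\Z)$ they both equal those of $X_0$, as one may use the same small perturbation of the complex structure near the fibre. They are independent of $\rho$ because $X$ is coherent.

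Suppose that $X_0$ is rationally connected, and let $Y$ be given by Proposition \ref{prop:mmp}. If $Y$ is of type (b), the $\tau^*$-invariant classes in $H^2$ of an iterated blow-up of $Y$ are generated by the classes $[P]+\tau^*[P]$, where $P$ runs over the total transforms of the non-real exceptional divisors. So Theorem \ref{thm:norm} applies to $X$ and $X'$. When $r=1$, the real line bundle $-K/2$ has odd degree $1+2s$ on $d$. Hence all invariants of $X$ and $X'$ vanish, for any spin structure.

If $Y=\PP(E)$, we deform $X_0$ to a blow-up of $Y$ at distinct points. The spin structures of $X$ and $X'$ are then induced by the same one on $\R Y$, up to a twist by the same sum of classes $\mu_i$. This twist multiplies all invariants in a given class by the same sign. Let $f$ be the class of a fibre. The only stable map of class $f$ through a general point is the fibre through it, so $W_{X,\rho}(f;0)$ is the sign of this fibre. Since $X$ is coherent, all real fibres have the same sign, and Theorem \ref{thm:ruled} applies.

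(2) We may assume $\R X$ disconnected, and apply Proposition \ref{prop:mmp} to $X$. In type (b) we have just seen that all invariants vanish, so all spin structures are coherent. In type (a), the argument above shows that a spin structure is coherent if and only if all general real fibres have the same sign. This can be arranged, because twisting by $w_1(\R\cO(1))$ on one component changes the sign of the fibres of this component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vanish}]
If $X$ is not rationally connected, or is a blow-up of a threefold of type (b), the required vanishing was shown in the previous proof. In type (a) we have $W_{X,\rho}(f;0)=\pm1$. Moreover, an invariant with all real points on a component $L$ only depends on the spin structure of $L$, and we have seen that the latter extends to a coherent one. If $r\ge2$, Theorem \ref{thm:main} then allows us to replace $\rho$ with a vector having two positive entries.
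\end{proof}

\section{Two counterexamples}\label{sec:counter}

\subsection{A conic bundle}

\begin{proof}[Proof of Proposition \ref{prop:counter}(1)]
Let $S\to\CP^1$ be a real conic bundle whose real part consists of two spheres $\Sigma_1$ and $\Sigma_2$. Choose smooth real fibres $F_i$ such that $\R F_i$ is a circle in $\Sigma_i$, and a closed disc $B\subset\Sigma_2$ containing $\R F_2$ in its interior. The class $[\Sigma_1]$ has square $-2$, so it is primitive, and some holomorphic line bundle $N$ has degree 1 on it. Consider the real bundle $V=N\oplus\overline{\tau^*N}\oplus\cO$.

Define a smooth field $Q$ of quadratic forms on $\R V$ as follows. Over $\Sigma_1$ we have $\R V=N\oplus\R$, and we put $Q=|v|^2-z^2$. Over $\Sigma_2$ we take $Q$ positive definite outside $B$, and equal to $x^2+y^2-hz^2$ in a trivialisation near $B$. Here $h$ is positive inside $B$ and vanishes transversally on $\partial B$. The zero set of $Q$ in $\PP(\R V)$ consists of two 3-spheres $L_1$ and $L_2$, and $L_1\to\Sigma_1$ is the Hopf fibration.

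The preimage $T_i\subset L_i$ of $\R F_i$ is a Heegaard torus. A simple closed curve of type $(a,b)$ on such a torus has linking number $\pm ab$ with its push-off in the torus. So whether its torus framing lifts to the spin structure of $S^3$ is decided by the parity of $ab$. The fibres of $T_i\to\R F_i$ have type $(1,1)$ on $T_1$ and type $(1,0)$ on $T_2$.

Let $A$ be a real very ample line bundle on $S$ with a real section $\alpha$ having no real zero. By the Weierstrass theorem, $Q$ is a $C^1$-limit of forms $Q_k/\alpha^k$, where $Q_k$ is a real section of $\operatorname{Sym}^2V^*\otimes A^k$. For $k$ large and $Q_k$ generic, the equation $Q_k=0$ defines a smooth very ample hypersurface $X\subset\PP(V)$. It is a conic bundle over $S$, hence is rationally connected, and its real part is as described above. Let $f$ be the class of a fibre. By the Lefschetz theorem $H_2(X;\Z)=H_2(\PP(V);\Z)$, and $c_1(X)\cdot f=2$. So there is a unique class $d$ which projects to $[F_i]$ and satisfies $c_1(X)\cdot d=2$.

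The preimage $Y_i\subset X$ of $F_i$ is a smooth conic bundle with real part $T_i$. It has $2m>0$ singular fibres, none of which is real. Thus it is a blow-up of an even Hirzebruch surface at $m$ conjugated pairs of points. Let $e,f,E_1,\overline E_1,\dots,E_m,\overline E_m$ be the corresponding basis of $H_2(Y_i;\Z)$, with $e^2=0$ and $e\cdot f=1$.

Perturb the complex structure so that it becomes generic on $Y_i$, keeping the composition $X\to S\to\CP^1$ holomorphic. A real curve of class $d$ through a point of $T_i$ lies in $Y_i$, and is irreducible and simple. It has intersection number 1 with $f$ and anticanonical degree 2. By the adjunction formula its class is
\[
e+|I|f-\sum_{j\in I}(E_j+\overline E_j)\qquad\text{for some }I\subset\{1,\dots,m\}.
\]
Each of these classes has square 0 and Gromov--Witten invariant 1. So it contains exactly one curve $C_I$ through the point, which is real and embedded. Modulo 2, the circle $\R C_I$ meets a fibre of $T_i$ once, and its class differs from that of $\R C_\emptyset$ by $|I|$ times the fibre.

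By (W3), the sign of $C_I$ is given by the torus framing of $\R C_I$. On $T_1$ no $\R C_I$ has type $(1,1)$ modulo 2, so all signs agree. On $T_2$ the types $(0,1)$ and $(1,1)$ alternate with the parity of $|I|$. Therefore
\[
W_{X,(1,0)}(d;0)=\pm2^m\qquad\text{and}\qquad W_{X,(0,1)}(d;0)=\pm\sum_I(-1)^{|I|}=0.\qedhere
\]
\end{proof}

\subsection{An intersection of two quadrics}

The two topological types used below appear in Krasnov's classification \cite{Kra}.

\begin{proof}[Proof of Proposition \ref{prop:counter}(2)]
Let $v_1,\dots,v_6$ be the unit vectors of $\R^2$ with arguments
\[
-\delta,\quad\delta,\quad\tfrac{2\pi}3-\delta,\quad\tfrac{2\pi}3+\delta,\quad\tfrac{4\pi}3-\delta,\quad\tfrac{4\pi}3+\delta,
\]
where $\delta>0$ is small. They are pairwise independent, so the vector equation $\sum x_j^2v_j=0$ defines a smooth intersection of two quadrics $X\subset\CP^5$. Let $\tau$ be the standard conjugation, let $g$ change the signs of $x_1$ and $x_6$, and put $\tau'=g\circ\tau$.

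The fixed locus of $g$ in $X$ is an elliptic curve. By the Lefschetz formula, $g$ has trace 4 on $H^3(X;\Z)\cong\Z^4$, and so acts trivially on it. The even cohomology groups are infinite cyclic and fixed by $g$. Hence $\tau^*=\tau'^*$.

Real points for $\tau'$ are the real solutions of
\[
y_2^2v_2+y_5^2v_5=y_1^2v_1-y_3^2v_3-y_4^2v_4+y_6^2v_6.
\]
The vectors $v_1,-v_3,-v_4,v_6$ lie in the open cone spanned by $v_2$ and $v_5$. So these equations express $y_2^2$ and $y_5^2$ as positive definite forms in the other four variables. The real part thus consists of two 3-spheres, distinguished by the sign of $y_2y_5$. Since $-K_X=\cO(2)$, Theorem \ref{thm:norm} shows that all invariants of $\tau'$ vanish.

For $\tau$, put $w_j=x_{2j-1}+ix_{2j}$ and first let $\delta=0$. The real part is non-singular, and equal to
\[
\{|w_1|=|w_2|=|w_3|=1\}/\pm1\ =\ \R^3/\pi\Lambda,\qquad\Lambda=2\Z^3+\Z(1,1,1).
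\]
The lines through the point $w=(1,1,1)$ have directions $(ib_1,ib_2,ib_3)$ with $b_1^2=b_2^2=b_3^2$. These two conics meet transversally in four real points. The real parts of the four lines have classes $(1,\pm1,\pm1)$, which are distinct in $H_1(\R X;\Z/2)=\Lambda/2\Lambda$.

For small $\delta>0$, there are therefore exactly four lines $C_1,\dots,C_4$ through a nearby real point. They are real and regular, and their real parts have distinct classes modulo 2. If a fixed spin structure is twisted by $\mu$, the invariant of the class of a line becomes
\[
\sum_{j=1}^4(-1)^{\mu(\R C_j)}\operatorname{sp}(C_j).
\]
By linear independence of characters, this is non-zero for some $\mu$.
\end{proof}

\end{document}
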